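\documentclass[twocolumn,pre,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A size-independent approximation of optimal order for the stability of complete synchronization on duplex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a duplex network with noncommuting Laplacians, all transverse modes of the synchronous state are coupled. We show that they can always be replaced by $k$ modes, with a guaranteed accuracy that does not depend on the network size. The reduced equation is of Riccati type and accounts for the leakage into the discarded modes. Up to a higher-order term, its exponent is never below the true transverse Lyapunov exponent. It is also attained once the full variational equation is perturbed by at most $[\pi h/2+o(1)]/\ln k$ in the mean, where $h$ is the topological entropy of one oscillator. The same modes serve all coupling functions and strengths in a bounded range, and modes built from the Laplacians alone serve all oscillators at nearly the same rate. The constant $\pi h/2$ is optimal within a factor of two, already on random regular duplex networks of degree four.
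\end{abstract}

\maketitle

\section{Introduction}

The units of many complex systems interact in several ways at once, as neurons do through electrical and chemical synapses. Multi-layer networks describe such systems by giving each kind of interaction its own set of links \cite{boc14,bat26}. A duplex network, with two layers on a common set of nodes, is the basic example.

Identical oscillators on a network can move in unison, a state called complete synchronization (CS). With one layer, the master stability function reduces the stability of CS to an equation of the size of a single oscillator \cite{pec98}.

With two layers, Sorrentino found such a reduction in special cases, including commuting Laplacians \cite{sor12}. Other exact reductions need a common triangular or block-diagonal form \cite{ber21,irv12,zha20}, and little is gained in this way on random networks \cite{pan22}. In general one is left with the $N-1$ coupled transverse modes of del Genio \textit{et al.} \cite{gen16}. Han and Yang asked whether these can be reduced approximately \cite{han17}. The better of their two methods keeps the two extreme transverse eigenvectors of each layer, and they tested it numerically up to $N=100$. A later mean-field theory simplifies the coupling between the modes but keeps all of them \cite{gen22}. Neither approximation comes with an error bound. How many modes does an arbitrary duplex network need for a prescribed accuracy?

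Here we show that this number is bounded independently of $N$ and is governed by the entropy of the synchronous motion. Theorem~\ref{th1} gives a reduced equation, a choice of modes and two-sided bounds for every duplex network. Theorem~\ref{th2} shows that no choice of modes improves the residual by more than a factor of two in general.

We use several ideas from other fields. Keeping the residual of a projection is known to remove spurious eigenvalues \cite{col19}, and minimizing it over time windows is used in model reduction \cite{par21}. Our Riccati equation is a homogeneous variant of the minimum-energy filter \cite{mor68}. Steering a solution into the fastest growing direction is Millionshchikov's rotation method \cite{mil69}. The lower bound uses the second-moment idea behind quantum expanders \cite{has07}.

\section{The Model}

The states $\bm x_i\in\mathbb R^m$ of the $N$ nodes obey
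\begin{equation}
\dot{\bm x}_i=\bm F(\bm x_i)+\sum_{\alpha=1}^2\varepsilon^{(\alpha)}\sum_{j=1}^N L^{(\alpha)}_{ij}H^{(\alpha)}\bm x_j .
\end{equation}
The Laplacians $L^{(\alpha)}$ are symmetric and negative semidefinite with zero row sums. The matrices $H^{(\alpha)}$ are the linear coupling functions (CFs), and $\bm F$ is $C^\infty$. The synchronous orbit $\bm s(t)$ lies in a compact invariant set $\mathcal A$ of $\dot{\bm s}=\bm F(\bm s)$. We fix a compact forward-invariant neighborhood of $\mathcal A$, such as an absorbing ellipsoid of the Lorenz system, and let $h$ be the topological entropy of the flow on it.

Let $\mathbb R^N_\perp$ be the space of vectors with zero sum. Transverse perturbations $y\in\mathbb R^N_\perp\otimes\mathbb R^m$ satisfy $\dot y=M(t)y$, where
\begin{equation}\label{var}
M(t)=I\otimes\mathcal D\bm F(\bm s(t))+\sum_\alpha\varepsilon^{(\alpha)}L^{(\alpha)}\otimes H^{(\alpha)} .
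\end{equation}
We write $\Phi(t,t')$ for the propagator and $\Lambda=\limsup t^{-1}\ln\|\Phi(t,0)\|$ for the largest transverse exponent. CS is linearly stable if $\Lambda<0$. Norms are Euclidean, and we assume
\begin{equation}\label{bound}
\sup_{\mathcal A}\|\mathcal D\bm F\|+\sum_\alpha|\varepsilon^{(\alpha)}|\,\|L^{(\alpha)}\|\,\|H^{(\alpha)}\|\le C .
\end{equation}
The constant $C$ is independent of $N$ if the degrees are bounded or the coupling is normalized by the largest degree. The letter $c$ denotes constants that depend only on $C$.

To measure accuracy, call any continuous, piecewise $C^1$, nowhere vanishing $y(t)$ a \emph{path}. Its \emph{residual} is
\[
r(t)=|\dot y-My|/|y| .
\]
The path solves $\dot y=(M+E)y$ exactly, with $E=(\dot y-My)y^T/|y|^2$ and $\|E\|=r$. Its mean residual and growth rate are
\[
\bar r=\limsup_{t\to\infty}\frac1t\int_0^t r,\qquad
\chi=\limsup_{t\to\infty}\frac1t\ln|y(t)| .
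\]
A set of $k$ modes is a $k$-dimensional subspace $V\subset\mathbb R^N_\perp$. A path is \emph{in} $V$ if it stays in $V\otimes\mathbb R^m$. We define
\begin{align}
\Lambda^+(\delta)&=\sup\{\chi:\ \bar r\le\delta\},\\
\delta(V)&=\inf\{\bar r:\ y\text{ is in }V,\ \chi\ge\Lambda\}.
\end{align}
Thus $\Lambda^+(\delta)$ is the largest exponent reachable by a perturbation of mean size $\delta$. The \emph{defect} $\delta(V)$ quantifies the assumption behind a truncation, namely that the retained modes carry the fastest growing perturbation. For commuting layers, one common eigenvector has zero defect.

Two standard estimates relate $\Lambda^+$ to $\Lambda$. First, let $\Lambda_\tau$ be the upper time average of $\tau^{-1}\ln\|\Phi(t+\tau,t)\|$. Then
\begin{equation}\label{usc}
\Lambda^+(\delta)\le\Lambda_\tau+e^{2C\tau}\delta .
\end{equation}
Indeed, on $[t_0,t_0+\tau]$ the vector $x=\Phi(t_0,t)y(t)$ obeys $|\dot x|\le e^{2C\tau}r|x|$. Applying this on consecutive intervals and averaging over their offset gives Eq.~\eqref{usc}. By the subadditive ergodic theorem, $\Lambda_\tau\to\Lambda$ for almost every orbit of an ergodic measure, and then $\Lambda^+(\delta)\to\Lambda$ as $\delta\to0$.

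Second, suppose that $\|\Phi(t,t')\|\le\kappa\exp\int_{t'}^t a$ for all $t\ge t'$, where the function $a$ has time average $\Lambda$. Gronwall's inequality then gives
\begin{equation}\label{kappa}
\Lambda^+(\delta)\le\Lambda+\kappa\delta .
\end{equation}

\section{An exactly solvable test}\label{test}

We first check the extreme eigenvectors on large random regular layers of degree four, the degree used in Ref.~\cite{han17}. For independent uniform permutation matrices $P_1,\dots,P_4$, put
\begin{equation}\label{rr}
\begin{aligned}
L^{(1)}&=P_1+P_1^T+P_2+P_2^T-4I,\\
L^{(2)}&=P_3+P_3^T+P_4+P_4^T-4I .
\end{aligned}
\end{equation}
We use the strong convergence theorem of Bordenave and Collins \cite{bor19}. It states that the norm on $\mathbb C^N_\perp$ of any polynomial in the $P_i,P_i^T$ converges in probability to the norm of the same polynomial in the generators of the free group $\mathbb F_4$ and their inverses, acting on $\ell^2(\mathbb F_4)$. In particular, the largest transverse eigenvalues of $L^{(\alpha)}$ and of $L^{(1)}+L^{(2)}$ tend to $2\sqrt3-4$ and $2\sqrt7-8$.

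Take $H^{(\alpha)}=I$ and $\varepsilon^{(\alpha)}=\varepsilon>0$, and let $\Lambda_0>0$ be the exponent of one oscillator. Then $\Lambda\to\Lambda_0-(8-2\sqrt7)\varepsilon$.

Now project on the extreme eigenvectors of either layer. They are independent of the other layer, and $\mathbb E(\phi^TP_i\phi')^2=1/(N-1)$ for fixed unit vectors $\phi,\phi'\in\mathbb R^N_\perp$. The projection of the other Laplacian therefore tends to $-4I$, and the predicted exponent tends to $\Lambda_0-(8-2\sqrt3)\varepsilon$. The predicted critical coupling is about $40\%$ too small, so unstable networks are declared stable.

\section{Analysis and approximation method}

\subsection{The reduced equation}

Let the columns of $Q$ be an orthonormal basis of $V$, and put $L_V^{(\alpha)}=Q^TL^{(\alpha)}Q$. Let $M_V(t)$ be the matrix \eqref{var} with $L_V^{(\alpha)}$ in place of $L^{(\alpha)}$. The leakage out of $V$ is described by
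\[
W=R^TR,\quad R=\sum_\alpha\varepsilon^{(\alpha)}(I-QQ^T)L^{(\alpha)}Q\otimes H^{(\alpha)} .
\]
Both $M_V$ and $W$ have size $km$. They involve the network only through the $k\times k$ matrices $L_V^{(\alpha)}$ and $Q^TL^{(\alpha)}L^{(\alpha')}Q$.

Fix an integer $T$ and put $\gamma=T^{-6}$. On each window $[jT,(j+1)T]$, solve
\begin{equation}\label{ric}
\dot S=M_VS+SM_V^T+\gamma\|S\|I-\frac{SWS}{\gamma\|S\|}
\end{equation}
starting from $S=I$, and let $g_j$ be the final value of $\|S\|^{1/2}$. The reduced exponent is
\begin{equation}
\Lambda_V=\limsup_{n\to\infty}\frac1{nT}\sum_{j<n}\ln g_j .
\end{equation}
The first two terms in Eq.~\eqref{ric} are the ordinary truncation. The third seeds all retained modes weakly, and the fourth suppresses perturbations that leak.

\begin{theorem}\label{th1}
There are $c$ and $T_0$, depending only on $C$, such that the following holds for every duplex network and every $T\ge T_0$, with
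\[
\delta_T=\frac{\pi}{2T}+\frac c{T^2}.
\]

(a) For every $V$, $\Lambda_V\le\Lambda^+(\delta_T)$.

(b) For a given oscillator there is a set $V$ of $k\le e^{[h+o(1)]T}$ modes such that
\begin{equation}\label{main}
\Lambda-\frac c{T^2}\le\Lambda_V\le\Lambda^+(\delta_T),\qquad\delta(V)\le\delta_T
\end{equation}
for all orbits in $\mathcal A$ and all CFs and coupling strengths obeying Eq.~\eqref{bound}. If $\mathcal A$ is a limit cycle, a number of modes polynomial in $T$ suffices.

(c) There is a set $V$ of $k\le\exp(T^{1+o(1)})$ modes, determined by the Laplacians and by $m,C,T$, for which Eq.~\eqref{main} holds for all $m$-dimensional oscillators, orbits and couplings obeying Eq.~\eqref{bound}.

The bounds on $k$ do not depend on the network, and $o(1)$ refers to $T\to\infty$.
\end{theorem}

In terms of the number of modes, part (b) gives the accuracy
\begin{equation}\label{rate}
\delta_T\le\frac{\pi h/2+o(1)}{\ln k},
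\end{equation}
and part (c) gives $(\ln k)^{-1+o(1)}$. With either set of modes there are three consequences.

Firstly, $\Lambda_V<-c/T^2$ proves that CS is linearly stable. If this test fails, then $\Lambda^+(\delta_T+c/T^2)\ge0$, so CS has no stability margin beyond that size. Here we used that multiplying a path by $e^{at}$, $a>0$, adds $a$ to $\chi$ and at most $a$ to $r$.

Secondly, consider any family of networks that is stable uniformly in size, meaning that $\Lambda_\tau\le-a<0$ with common $\tau$ and $a$. By Eq.~\eqref{usc}, all its members pass the test with one value of $T$, and hence with a bounded number of modes.

Thirdly, under the hypothesis of Eq.~\eqref{kappa},
\[
-c/T^2\le\Lambda_V-\Lambda\le\kappa\delta_T .
\]

\subsection{Absence of spurious instabilities}

We work on one window $[0,T]$ and call $|y(T)|/|y(0)|$ the \emph{gain} of a path. Put $\beta=\|S\|$, $g=\beta(T)^{1/2}$ and $Z=S^{-1}$. Then
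\[
\dot Z=-ZM_V-M_V^TZ-\gamma\beta Z^2+W/(\gamma\beta).
\]
The logarithmic growth rate of $\beta$ is at most $2C+\gamma$. That of $\|Z\|$ is at most $2C+C^2/\gamma$, since $1/\beta\le\|Z\|$. Hence $S$ exists and is positive definite on the whole window.

\begin{lemma}\label{l1}
(i) A path in $V$ with $r\le\rho$ has gain at most $g\,e^{\rho^2T/(2\gamma)}$.

(ii) $\beta(t)\le\|\Phi(t,0)\|^2+\gamma\int_0^t\|\Phi(t,t')\|^2\beta(t')\,dt'$.
\end{lemma}

\begin{proof}
Write $y=(Q\otimes I)\xi$ and $v=\dot\xi-M_V\xi$. By orthogonality, $|\dot y-My|^2=|v|^2+\xi^TW\xi$. Differentiation gives
\begin{equation}\label{id}
\frac d{dt}\xi^TZ\xi=\frac{|\dot y-My|^2-|v-\gamma\beta Z\xi|^2}{\gamma\beta}.
\end{equation}
Since $|y|^2\le\beta\,\xi^TZ\xi$, the logarithmic derivative of $\xi^TZ\xi$ is at most $\rho^2/\gamma$. This proves (i).

For (ii), let $\xi(t)$ be a top eigenvector of $S(t)$ of length $\beta(t)^{1/2}$. Extend it backward in time with $v=\gamma\beta Z\xi$. Equation~\eqref{id} yields
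\[
|y(0)|^2+\int_0^t\frac{|\dot y-My|^2}{\gamma\beta}\,dt'=1 .
\]
Now apply the Cauchy--Schwarz inequality to $y(t)=\Phi(t,0)y(0)+\int_0^t\Phi(t,t')(\dot y-My)\,dt'$.
\end{proof}

We call the function $M(t)$ on a window a \emph{history}, and the matrices $\Phi(j+1,j)$ its \emph{steps}. A \emph{$\rho$-chain} is a sequence $y_0,\dots,y_T$ with $|y_0|=1$ and
\[
|y_{j+1}-\Phi(j+1,j)y_j|\le\rho|y_j| .
\]
Define $b_0=1$ and
\begin{equation}\label{b}
b_j=\max\Big\{\|\Phi(j,0)\|,\ \max_{0\le i<j}\rho\|\Phi(j,i+1)\|\,b_i\Big\}.
\end{equation}
Let $d$ be the least positive integer with $e^CC^{d+1}/d!\le\rho$. Viewing each $y_j$ as an $N\times m$ matrix, let $K$ be the span of all products of at most $d$ Laplacians applied to the columns of $y_0,\dots,y_T$. Then $\dim K\le m(T+1)2^{d+1}$.

\begin{lemma}\label{l2}
Let $0<\rho\le e^{-C}/8$.

(i) There is a $\rho$-chain with $|y_T|\ge b_T$.

(ii) If the steps of another history $M'$ are within $\rho'$ of those of $M$, then $\|\Phi'(T,0)\|\le b_Te^{T\rho'/\rho}$.

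(iii) Every $2\rho$-chain is interpolated by a path in its space $K$ with $r\le c\rho$.
\end{lemma}

\begin{proof}
(i) We construct by induction a chain of length $j$ with $|y_j|\ge b_j$. If the first term in Eq.~\eqref{b} is maximal, we take the solution starting at a top right singular vector of $\Phi(j,0)$. Otherwise we take the chain for a maximizing $i$ and set
\[
y_{i+1}=\Phi(i+1,i)y_i\pm\rho|y_i|v,
\]
where $v$ is a unit top right singular vector of $\Phi(j,i+1)$. We continue with exact steps. The two possible end points differ by at least $2b_j$, so one of them has norm at least $b_j$.

(ii) The difference $\Phi'(j,0)-\Phi(j,0)$ equals
\[
\sum_{i<j}\Phi(j,i+1)[\Phi'(i+1,i)-\Phi(i+1,i)]\Phi'(i,0).
\]
Thus $a_j=\|\Phi'(j,0)\|/b_j$ satisfies $a_j\le1+(\rho'/\rho)\sum_{i<j}a_i$, and $a_T\le(1+\rho'/\rho)^T$.

(iii) On $[j,j+1]$, let $\Pi(t)$ be the Dyson series of $\Phi(t,j)$ truncated after order $d$. Then $\|\Pi-\Phi\|\le\rho$ and $\|\dot\Pi-M\Pi\|\le\rho$. The path
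\[
y(t)=\Pi(t)y_j+(t-j)[y_{j+1}-\Pi(j+1)y_j]
\]
is in $K$, and the bracket has norm at most $3\rho|y_j|$. Hence $|y|\ge(e^{-C}-4\rho)|y_j|$ and $|\dot y-My|\le(4+3C)\rho|y_j|$.
\end{proof}

\begin{lemma}\label{l3}
Paths with $r\le c/T^2$ on consecutive windows can be joined into one path with the same gains and $\bar r\le\pi/(2T)+(c+2C)/T^2$. If they are all in $V$, so is the joined path.
\end{lemma}

\begin{proof}
Multiply each piece by a real constant so that it starts with the norm at which the previous piece ended, at an angle of at most $\pi/2$ from it. Let $e^\Gamma$ be the plane rotation that takes the new initial vector to the old final one, with $\|\Gamma\|\le\pi/2$. For $0\le t\le1/T$, measured from the start of the window, replace the new piece $y$ by $e^{(1-tT)\Gamma}y$. On this interval $r$ increases by at most $T\pi/2+2C$. Norms are unchanged, and the rotation preserves any subspace containing the two vectors.
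\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(a)]
Take $\rho=T^{-2}$. For $t'\in[i,i+1]$ and $i<j$ we have $\beta(t')\le e^{2C+1}\beta(i)$ and $\|\Phi(j,t')\|\le e^C\|\Phi(j,i+1)\|$. Lemma~\ref{l1}(ii) and Eq.~\eqref{b} give
\[
\frac{\beta(j)}{b_j^2}\le1+\frac{e^{4C+1}\gamma}{\rho^2}\sum_{i<j}\frac{\beta(i)}{b_i^2}.
\]
As $\gamma/\rho^2=T^{-2}$, it follows that $g\le b_Te^{c/T}$. By Lemma~\ref{l2}(i) and (iii), each window carries a path with $r\le c/T^2$ and gain at least $ge^{-c/T}$. We join these paths by Lemma~\ref{l3} and multiply by $e^{ct/T^2}$. The result has $\chi\ge\Lambda_V$ and $\bar r\le\delta_T$.
\end{proof}

\subsection{Choice of the modes}

Consider a class of histories that contains every window of interest. A \emph{library} is a finite subset such that each history in the class has all its steps within $T^{-6}$ of those of one member. For each member we form the chain of Lemma~\ref{l2}(i) with $\rho=T^{-4}$, which requires only singular vectors of propagators. We let $V$ be the sum of the spaces $K$ of these chains. Since $d=O(\ln T/\ln\ln T)$,
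\begin{equation}\label{size}
k\le T^{1+o(1)}\times(\text{size of the library}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}(b) and (c)]
Let $M'$ be a history in the class and $M$ a nearby member of the library. The chain of $M$ is a $2\rho$-chain for $M'$. By Lemma~\ref{l2}, there is a path in $V$ whose residual with respect to $M'$ is at most $cT^{-4}$ and whose gain is at least
\[
b_T\ge\|\Phi'(T,0)\|e^{-1/T}.
\]
Lemma~\ref{l1}(i) then gives $g\ge\|\Phi'(T,0)\|e^{-c/T}$. This holds on every window, so submultiplicativity of the norm yields $\Lambda_V\ge\Lambda-c/T^2$. Joining the same paths and multiplying by $e^{t/T^2}$ yields $\delta(V)\le\delta_T$. Together with (a), this proves Eq.~\eqref{main}. It remains to find small libraries.

For (b), a history is fixed by $\bm s(0)\in\mathcal A$ and the two matrices $B^{(\alpha)}=\varepsilon^{(\alpha)}\|L^{(\alpha)}\|H^{(\alpha)}$, which have norm at most $C$. Its $j$th step is a Lipschitz function of $\bm s(j)$, $B^{(1)}$ and $B^{(2)}$, with a constant independent of the network.

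We use the following form of Yomdin's theorem for $C^\infty$ systems \cite{yom87}. For every $\eta>0$ there is $C_\eta$ such that, for all $T$ and $0<\zeta\le1$, the set $\mathcal A$ is covered by at most
\[
C_\eta\,\zeta^{-m}e^{(h+\eta)T}
\]
sets in each of which orbits stay within $\zeta$ of one another at times $0,\dots,T$. This follows from Proposition~23 of Ref.~\cite{buz11}, with its lower bound used at scale $\zeta$ and its upper bound at a fixed scale.

We take $\zeta$ to be a small multiple of $T^{-6}$, and divide the range of $(B^{(1)},B^{(2)})$ into $O(\zeta^{-2m^2})$ cells of diameter $\zeta$. One history from each nonempty product cell gives a library, and Eq.~\eqref{size} gives $k\le e^{[h+o(1)]T}$. On a limit cycle all orbits are time shifts of one another, so $O(1/\zeta)$ sets suffice and $k$ is polynomial in $T$.

For (c), put $A^{(\alpha)}=L^{(\alpha)}/\|L^{(\alpha)}\|$, omitting any empty layer. By the Dyson series, any step of any history obeying Eq.~\eqref{bound} is within $T^{-6}/4$ of a sum
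\[
\sum_{|w|\le d'}w(A^{(1)},A^{(2)})\otimes c_w
\]
over words $w$. Here $d'=O(\ln T/\ln\ln T)$, and the $m\times m$ matrices $c_w$ have norm at most $e^C$.

These matrices have $D\le m^22^{d'+1}=T^{o(1)}$ entries in total. Divide their range into cubes of side $T^{-6}/(2D)$. There are at most $(cDT^6)^D=\exp(T^{o(1)})$ cubes, and two steps in the same cube differ by at most $T^{-6}$. One history for each sequence of $T$ cubes that occurs gives a library of size $\exp(T^{1+o(1)})$.
\end{proof}

\subsection{Optimality on large random networks}

We now show that the logarithm in Eq.~\eqref{rate} cannot be avoided, even when the modes are chosen for a single orbit and a single coupling.

\begin{theorem}\label{th2}
For every $\eta>0$ there are a smooth oscillator with $m=7$ and $h=\ln2$, linear CFs and a number $k_0$ with the following property. Fix $k\ge k_0$. With probability tending to one as $N\to\infty$, every set $V$ of at most $k$ modes of the network \eqref{rr} has
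\begin{equation}
\delta(V)\ge\Big(\frac\pi4-\eta\Big)\frac h{\ln k}
\end{equation}
for almost every synchronous orbit of the measure of maximal entropy.
\end{theorem}

\begin{proof}
\emph{Step 1: the oscillator.} Let $\dot q=G(q)$ in $\mathbb R^3$ be the suspension of Smale's horseshoe map with return time $1$. Its entropy is $\ln2$. Between consecutive integer times, an orbit of the horseshoe runs through one of two tubes, labelled $\alpha=1,2$. For almost every orbit of the measure of maximal entropy, each word $w$ of $n$ labels occurs with frequency $2^{-n}$. We fix any such orbit.

Let $\mu$ be smooth on $[0,1]$, positive inside and flat at both ends, with integral $1$. Choose smooth functions $\mu_\alpha(q)$ that, along horseshoe orbits, equal $\mu(t\bmod1)$ in tube $\alpha$ and vanish in the other tube. Let $\sigma^{(1)}$ and $\sigma^{(2)}$ be the Pauli matrices $\sigma_z$ and $\sigma_x$. For $(q,z)\in\mathbb R^3\times\mathbb C^2$, put
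\begin{align*}
\bm F(q,z)&=\Big(G(q),\ -\nu z+i\Omega\sum_\alpha\mu_\alpha(q)\sigma^{(\alpha)}z\Big),\\
H^{(\alpha)}(q,z)&=(c_0q,\ i\omega\sigma^{(\alpha)}z),\qquad\varepsilon^{(\alpha)}=1 .
\end{align*}
Here $\nu>0$ is arbitrary, while $\omega$ and $\Omega\in2\pi\mathbb N$ will be large. Since $z$ decays, $h=\ln2$.

On the orbit $(q(t),0)$, the matrix $M$ is block diagonal, and we write $y=(p,z)$ accordingly. Adding $\nu I$ to $M$ does not change $\delta(V)$, so we do this. The $z$ block then evolves unitarily. By Sec.~\ref{test}, $L^{(1)}+L^{(2)}\le-2I$ on $\mathbb R^N_\perp$ with probability tending to one. We fix $c_0$ so large that the symmetric part of the $p$ block is then at most $-I$. Thus $\Lambda=0$.

The step $U_\alpha$ of the $z$ block in tube $\alpha$ is generated by
\begin{equation}\label{gen}
i[\omega L^{(\alpha)}+\Omega\mu(t)I]\otimes\sigma^{(\alpha)}+i\omega L^{(\alpha')}\otimes\sigma^{(\alpha')},
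\end{equation}
where $\alpha'\ne\alpha$. Let $\ell^{(\alpha)}$ and $u_\alpha$ be the operators obtained from $L^{(\alpha)}$ and $U_\alpha$ when the $P_i$ are replaced by the generators of $\mathbb F_4$. Let $U_w$ and $u_w$ denote products along a word, and put
\[
Y=\tfrac12(u_1\otimes\bar u_1+u_2\otimes\bar u_2).
\]

\emph{Step 2: decay of $Y^n$.} Fix $0<\theta<1$. We claim that $\omega$ and $\Omega$ can be chosen so that
\begin{equation}\label{decay}
\|Y^n\|\le C_\theta\,2^{-\theta n/2}\quad\text{for all }n .
\end{equation}

Pass to the frame rotating with the term $\Omega\mu(t)\sigma^{(\alpha)}$ in Eq.~\eqref{gen}. This frame agrees with the original one at $t=0$ and $t=1$. The Pauli matrices anticommute, so the last term acquires the factors $\exp(\pm2i\Omega\int_0^t\mu)$. Their primitives tend to zero uniformly as $\Omega\to\infty$, by the Riemann--Lebesgue lemma. Integration by parts in Duhamel's formula gives $u_\alpha\to\exp(i\omega\ell^{(\alpha)}\otimes\sigma^{(\alpha)})$ in norm.

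The spectral measure of $\ell^{(\alpha)}$ is a shifted Kesten--McKay law, which has a density. Hence the distribution function $f$ of $\omega\ell^{(\alpha)}\bmod2\pi$ is continuous, and it tends uniformly to $x/2\pi$ as $\omega\to\infty$. The unitary
\[
a_\alpha=\exp[2\pi if(\omega\ell^{(\alpha)}\bmod2\pi)]
\]
has a uniform spectral measure on the circle, and $\|a_\alpha-e^{i\omega\ell^{(\alpha)}}\|\to0$. Moreover, $a_1$ and $a_2$ are free, because they involve disjoint sets of generators. Taking first $\omega$ and then $\Omega$ large makes $u_\alpha$ arbitrarily close to
\[
\tilde u_\alpha=a_\alpha\otimes\frac{I+\sigma^{(\alpha)}}2+a_\alpha^{-1}\otimes\frac{I-\sigma^{(\alpha)}}2 .
\]

A nontrivial reduced word in $\tilde u_1,\tilde u_2$ expands into nontrivial reduced words in $a_1,a_2$ with matrix coefficients, so its trace is zero. The same then holds for the two unitaries $\tilde u_\alpha\otimes\bar{\tilde u}_\alpha$. Since the trace is faithful, polynomials in these unitaries have the same norms as in the regular representation of $\mathbb F_2$.

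Haagerup's inequality \cite{haa79} bounds the norm of a linear combination of reduced words of length $n$ by $n+1$ times the $\ell^2$ norm of its coefficients. For the operator $\tilde Y$ formed from the $\tilde u_\alpha$, it gives $\|\tilde Y^n\|\le(n+1)2^{-n/2}$. Choose $n_0$ for which this is below $2^{-\theta n_0/2}$. Then choose $\omega$ and $\Omega$ so that $\|Y^{n_0}\|\le2^{-\theta n_0/2}$. Since $\|Y\|\le1$, Eq.~\eqref{decay} follows.

\emph{Step 3: perturbations leave $V$.} Enlarging $V$ can only lower its defect, so we assume $\dim V=k$. Put $\hat U_w=(Q^T\otimes I)U_w(Q\otimes I)$. We claim that for fixed $k$ and $n$, with probability tending to one, every $V$ satisfies
\begin{equation}\label{leave}
x_n:=2^{-n}\sum_{|w|=n}\operatorname{tr}\hat U_w^*\hat U_w\le3kC_\theta2^{-\theta n/2}.
\end{equation}

Suppose not. By Ref.~\cite{bor19}, we can select a sequence of networks that converges strongly and has subspaces violating Eq.~\eqref{leave}. Along a subsequence, the $k\times k$ compressions of all polynomials in the $P_i,P_i^T$ converge. By strong convergence, each limit has norm at most that of the polynomial on $\ell^2(\mathbb F_4)$. The limits therefore define a unital completely positive map on the reduced $C^*$-algebra of $\mathbb F_4$.

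Let $\mathcal E$ be the extension of this map to $2\times2$ matrix coefficients. The Dyson series converges uniformly in $N$, so $\hat U_w\to\mathcal E(u_w)$. With $e=\sum_{i=1}^{2k}e_i\otimes e_i$, where the $e_i$ are the standard basis vectors, we obtain
\[
\lim x_n=\langle e,(\mathcal E\otimes\bar{\mathcal E})(Y^n)e\rangle\le2k\|Y^n\| .
\]
The inequality holds because a tensor product of unital completely positive maps is a contraction for the spatial tensor norm. By Eq.~\eqref{decay}, this is a contradiction.

\emph{Step 4: the cost of staying in $V$.} Let $y$ be a path in $V$ with $\chi\ge0$ and finite $\bar r$. Put $\sin\psi=|p|/|y|$. Then
\[
\frac d{dt}\ln|y|\le-\sin^2\psi+r .
\]
We take time averages along a sequence of final times on which $\liminf t^{-1}\ln|y(t)|\ge0$. The upper average of $\sin^2\psi$ is at most $\bar r$, so that of $\psi$ is at most $(\pi/2)\sqrt{\bar r}$.

Consider a subspace of the $z$ block transported by the unitary evolution. Along exact solutions, the projection of $y$ on it has constant norm and $|y|$ does not increase. The angle between $y$ and the subspace therefore does not increase. The residual moves $y/|y|$ at speed at most $r$, so along a path this angle grows at rate at most $r$. For the whole $z$ block, this gives $\psi(j)\le\int_{j-1}^j(\psi+r)$.

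Next take the subspace that equals $V\otimes\mathbb C^2$ at the integer time $j$. The angle at that time is $\psi(j)$. At time $j+n$ the path is still in $V$, so the cosine of the angle is at most $\|\hat U_w\|$, where $w$ is the word traversed. Since $\arccos x\ge\frac\pi2(1-x)$ on $[0,1]$,
\[
\int_j^{j+n}r\ge\frac\pi2(1-\|\hat U_w\|)-\psi(j).
\]
Averaging over $j$ gives
\[
(n+1)\bar r\ge\frac\pi2\big(1-\sqrt{x_n}-\sqrt{\bar r}\big).
\]

Choose $n=\lceil2\ln k/(\theta^2\ln2)\rceil$. By Eq.~\eqref{leave}, $x_n\le3C_\theta k^{1-1/\theta}$, which tends to zero as $k\to\infty$. Either $\bar r\ge2/n$, or $\sqrt{\bar r}\le\sqrt{2/n}\to0$. In both cases
\[
\bar r\ge[\theta^2-o(1)]\frac{\pi\ln2}{4\ln k}.
\]
Taking $\theta$ close to $1$ completes the proof.
\end{proof}

\section{Discussion and conclusions}

We have shown that the stability problem for CS on any duplex network can be reduced to a dimension independent of $N$, with rigorous bounds on both sides. This answers the question of Ref.~\cite{han17}. The extreme eigenvectors used there can misplace the threshold by a fixed factor on large networks. The modes constructed here certify only stable networks, and they certify every family that is stable uniformly in size. In the worst case over oscillators and networks, the best defect attainable with $k$ modes is of order $h/\ln k$, with an asymptotic constant between $\pi/4$ and $\pi/2$. Chaos and noncommuting layers are both needed for this slow rate: a limit cycle allows a power of $1/k$, and commuting layers need one mode for each orbit and coupling.

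The results have limits. The uniform bound controls the size of the perturbation needed to attain $\Lambda_V$. Converting it into an upper bound on $\Lambda_V-\Lambda$ involves the sensitivity of the network, through Eq.~\eqref{usc} or \eqref{kappa}. The modes require a one-time computation on the full network, and we have neither optimized our constants nor tested the method numerically. Theorem~\ref{th2} concerns mode truncations, for a constructed oscillator with a chaotic saddle, and a particular system such as the Lorenz oscillator may need far fewer modes. The exact constant between $\pi/4$ and $\pi/2$ remains open.

\end{document}
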